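\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amsthm,bm,slashed}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hs}{\mathsf{s}}
\newcommand{\htt}{\mathsf{t}}
\newcommand{\hu}{\mathsf{u}}

\title{Heavy-quark triangle contributions to the neutral-current DIS structure functions \boldmath$F_4$ and $F_5$ at NNLO and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We extend the neutral-current structure functions $F_4$ and $F_5$ to next-to-next-to-leading order in QCD, at leading power in the masses of the five active quarks. The new ingredient is the axial triangle, whose contribution we derive for arbitrary loop masses and in closed form for a heavy top quark. It breaks both Albright--Jarlskog relations by terms that are not power suppressed. For the combination that enters the unpolarized cross section, we obtain this breaking through order $\alpha_s^4$.}

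\keywords{Deep-inelastic scattering, structure functions, perturbative QCD, heavy quarks, axial anomaly}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

In deep-inelastic scattering (DIS), the structure functions $F_4$ and $F_5$ carry independent information only if the electroweak current is not conserved. Otherwise they obey the Albright--Jarlskog (AJ) relations \cite{AJ,KR},
\begin{equation}
2xF_4=F_L,\qquad xF_5=F_2 .
\label{eq:AJ}
\end{equation}
Quark masses break these relations. Spezzano, Je\v{z}o, Klasen, Risse and Schienbein \cite{Spezzano,Jezo} computed the breaking at next-to-leading order (NLO) in the ACOT scheme \cite{ACOT}, for neutral and charged currents. At that order it falls like a power of $Q^2$. For charged currents, analytic mass-dependent results now exist at next-to-next-to-leading order (NNLO) \cite{Kudashkin,Caola,Klann}, and Klann, Moch, Mukherjee and Rana \cite{Klann} include $F_4$ and $F_5$.

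The neutral current has an additional contribution at NNLO, in which the $Z$ boson couples to a quark triangle. The top quark does not decouple from it \cite{CWZ}. This effect has been calculated for $Z$ decay \cite{KK}, the Drell--Yan process \cite{DW,RvN} and the quark form factor \cite{KK,Bernreuther}. The closest result in DIS is that of Bonino et al.\ \cite{Bonino}, who give the massless triangle terms for the transverse part of the semi-inclusive tensor. That part does not determine $F_4$ and $F_5$.

In this paper we compute the triangle contribution to $F_4$ and $F_5$ at $\mathcal O(\alpha_s^2)$ in all channels, for arbitrary masses in the loop. This completes both functions at NNLO up to power corrections in the masses of the active quarks. We find that eq.~\eqref{eq:AJ} fails at leading power for $m_b\ll Q\ll m_t$. We then obtain two further orders, $\alpha_s^3$ and $\alpha_s^4$, for the violation that affects the unpolarized cross section. Ref.~\cite{Klann} mentions a companion paper on neutral currents, which we have not seen. It may overlap with our $\mathcal O(\alpha_s^2)$ results, whereas the two further orders lie beyond an NNLO calculation.

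The paper has the following structure:
\begin{itemize}
\item Section~\ref{sec:kin} fixes the conventions and gives the triangle vertex.
\item Section~\ref{sec:QS} treats quark scattering (QS), and section~\ref{sec:GF} treats boson-gluon fusion (GF).
\item Section~\ref{sec:ACOT} assembles the NNLO structure functions and the corrected AJ relations.
\item Section~\ref{sec:higher} derives the result through $\mathcal O(\alpha_s^4)$.
\item Section~\ref{sec:checks} gives analytic checks, and section~\ref{sec:concl} concludes.
\end{itemize}
The phase-space integrals are evaluated in appendices~\ref{app:int} and~\ref{app:ang}.

\section{Neutral-current DIS with a heavy top quark}
\label{sec:kin}

The current is $J^\mu=\sum_f\bar\psi_f\gamma^\mu(V_f-A_f\gamma_5)\psi_f$, with $A_f=\pm\frac12$ for up- and down-type quarks. We neglect the nucleon mass, use the $\overline{\rm MS}$ scheme with $\mu_R=\mu_F=Q$, and write
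\begin{equation}
a=\frac{\alpha_s(Q^2)}{2\pi},\qquad \cA=\sum_{f\ne t}A_f=-\frac12,\qquad T_F=\frac12 .
\end{equation}
In the convention of Ref.~\cite{Spezzano}, the symmetric part of the hadronic tensor is
\begin{equation}
W^{\mu\nu}=-g^{\mu\nu}F_1+\frac{P^\mu P^\nu}{P\cdot q}F_2+\frac{q^\mu q^\nu}{Q^2}F_4+\frac{P^\mu q^\nu+q^\mu P^\nu}{2P\cdot q}F_5 ,
\label{eq:W}
\end{equation}
and $F_L=F_2-2xF_1$. We use the four contractions
\begin{equation}
F_4=\frac{4x^2}{Q^2}P_\mu P_\nu W^{\mu\nu},\quad
F_I=\frac{2x}{Q^2}P_\mu q_\nu W^{\mu\nu},\quad
F_S=\frac{q_\mu q_\nu}{Q^2} W^{\mu\nu},\quad
F_G=W^\mu{}_\mu .
\end{equation}
Equation~\eqref{eq:W} implies
\begin{equation}
F_5=3F_4+4F_I-F_G,\qquad
D_5\equiv F_5-\frac{F_2}{x}=-2(F_I+F_S),\qquad
D_4\equiv F_4-\frac{F_L}{2x}=D_5+F_S .
\label{eq:rel}
\end{equation}
The unpolarized neutral-current cross section contains $F_4$ and $F_5$ only through their difference \cite{Spezzano}, which is
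\begin{equation}
F_4-F_5=F_S-F_1-\frac{F_2}{2x}.
\label{eq:obs}
\end{equation}
Hence $F_S$ is the only input it needs beyond $F_{1,2,3}$.

For a massless parton of momentum $p$ we define
\begin{equation}
w=2p\cdot q,\qquad z=Q^2/w,\qquad \bar z=1-z,\qquad s=(p+q)^2=\bar z\,w .
\end{equation}
Each of $F_{4,5,I,S,G}$ is a convolution $\int_x^1(dz/z)\,f(x/z)\,\hat F(z)$ of a parton distribution with the corresponding partonic function.

The cut diagrams fall into two classes. In the \emph{same-line} class both currents lie on one quark line. If this line is massless, the tensor is conserved and eq.~\eqref{eq:AJ} holds. If it is a top loop, there is no cut below the $t\bar t$ threshold. In the \emph{triangle} class, which starts at $\mathcal O(a^2)$, the currents lie on different lines. Furry's theorem removes the vector coupling of a triangle, so only products of two axial couplings contribute to eq.~\eqref{eq:W}.

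Define $E(b_1,b_2,b_3,b_4)=\frac14{\rm tr}(\gamma_5\slashed b_1\slashed b_2\slashed b_3\slashed b_4)$, so that $E(b_i)E(b'_j)=\det(b_i\cdot b'_j)$. An argument $\mu$ denotes a free index. For incoming gluons with momenta $k_{1,2}$, polarizations $e_{1,2}$ and $q=-k_1-k_2$, the one-loop matrix element of $\bar\psi\gamma^\mu\gamma_5\psi$ is $T_F\delta^{c_1c_2}T^\mu$, where
\begin{align}
T^\mu=-\frac{g_s^2}{\pi^2}\Big[&q^\mu I_0\,E(k_1,e_1,k_2,e_2)-I_1\,E\big(\mu,\,k_1^2e_1-(k_1\!\cdot e_1)k_1,\,k_2,e_2\big)\nonumber\\
&-I_2\,E\big(k_1,e_1,\mu,\,k_2^2e_2-(k_2\!\cdot e_2)k_2\big)\Big].
\label{eq:T}
\end{align}
For loop mass $m$, with $x_3=1-x_1-x_2$ and $x_i\ge0$,
\begin{equation}
(I_0,I_1,I_2)=\int dx_1dx_2\,\frac{(x_1x_2,\;x_1x_3,\;x_2x_3)}{\Delta-i0},\qquad
\Delta=m^2-x_1x_2q^2-x_1x_3k_1^2-x_2x_3k_2^2 .
\label{eq:I}
\end{equation}
This is Rosenberg's amplitude \cite{Rosenberg,Adler}. His four convergent form factors are proportional to $I_0$, $I_0+I_2$, $-I_0-I_1$ and $-I_0$, and the Schouten identity combines all terms with $I_0$ into the first term of eq.~\eqref{eq:T}. The divergence is
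\begin{equation}
q_\mu T^\mu=\frac{g_s^2}{2\pi^2}\,\Phi\,E(k_1,e_1,k_2,e_2),\qquad
\Phi=-2(q^2I_0+k_1^2I_1+k_2^2I_2)=1-2m^2\!\int\frac{dx_1dx_2}{\Delta-i0}.
\label{eq:Phi}
\end{equation}

\section{Quark scattering}
\label{sec:QS}

Consider a massless incoming quark of flavor $q$ and a loop of flavor $f$. All triangle terms carry the factor $a^2C_FT_FA_qA_f$, and we denote what multiplies it by $c_i(z;m_f)$. Antiquarks give the same result by charge conjugation. A space-like boson cannot decay, so the only cuts are the final states $q$, $qg$ and $qf\bar f$. For $f=q$ the exchange interference belongs to the same-line class.

\subsection{Real contribution}

We treat $qg$ and $qf\bar f$ together through the process
\begin{equation}
Z^*(q)+q(p)\to q(k)+g^*(l),\qquad l^2=\lambda .
\end{equation}
Let $r=p-k$, $p_s=p+q$ and $p_u=p-l$, with $t=r^2$ and $u=p_u^2$. Then $s+t+u=\lambda-Q^2$, and $v\equiv2p\cdot l=w+t$. Omitting color, the tree and triangle amplitudes are
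\begin{align}
\mathcal M_0^\nu&=g_s\,\bar u(k)\Big[\frac{\slashed\varepsilon^*\slashed p_s\gamma^\nu}{s}+\frac{\gamma^\nu\slashed p_u\slashed\varepsilon^*}{u}\Big]\gamma_5u(p),\\
\mathcal M_1^\mu&=\frac{g_s^3}{\pi^2t}\Big[q^\mu I_0E(r,q,j,\varepsilon^*)-tI_1E(\mu,l,j,\varepsilon^*)-\lambda I_2E(\mu,r,j,\varepsilon^*)\Big].
\end{align}
Here $j^\alpha=\bar u(k)\gamma^\alpha u(p)$, $k_1^2=t$ and $k_2^2=\lambda$. We have dropped a term proportional to $l\cdot\varepsilon^*$, which vanishes against $\mathcal M_0$.

The identity $E(c,d,\alpha,\beta)\gamma^\beta=\frac14\gamma_5\{[\slashed c,\slashed d],\gamma_\alpha\}$ removes $\gamma_5$ from the spin sum. One finds $\sum E(c,d,j,\varepsilon^*)(n\cdot\mathcal M_0)^*=-8g_sY(n;c,d)$, with
\begin{align}
Y(n;c,d)={}&\frac{(p\cdot n)\,\omega(p_s,k)+(p_s\cdot n)\,\omega(p,k)-(p\cdot p_s)\,\omega(n,k)}{s}\nonumber\\
&+\frac{(p_u\cdot n)\,\omega(p,k)-(k\cdot p_u)\,\omega(p,n)+(k\cdot n)\,\omega(p,p_u)}{u}
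\end{align}
and $\omega(b,b')=(b\cdot c)(b'\cdot d)-(b\cdot d)(b'\cdot c)$. Since $Y(q;c,d)=0$, we have $c_S=0$. The other contractions we need are
\begin{gather}
Y(p;r,q)=\frac t4\Big(v-\frac{w\lambda}{u}\Big),\qquad
Y(p;p,l)=-\frac{tv^2}{4u},\qquad Y(p;p,r)=-\frac{t^2v}{4u},\nonumber\\
Y(\mu;\mu,l)=-\frac{Q^2-t-\lambda}{2}+\frac{\lambda(Q^2+t)}{2}\Big(\frac1s+\frac1u\Big),\qquad
Y(\mu;\mu,r)=\frac{t(Q^2+\lambda)}2\Big(\frac1s+\frac1u\Big).
\end{gather}
Write $\sum\mathcal M_1^\mu\mathcal M_0^{\nu*}=g_s^4K^{\mu\nu}/\pi^2$. Then
\begin{align}
K_4&\equiv p_\mu p_\nu K^{\mu\nu}=-w\Big(v-\frac{w\lambda}u\Big)I_0-\frac{2tv}{u}\,(vI_1+\lambda I_2),\nonumber\\
K_I&\equiv q_\mu p_\nu K^{\mu\nu}=\Big(v-\frac{w\lambda}u\Big)\Phi,\label{eq:K}\\
K_G&\equiv K^\mu{}_\mu=-4(Q^2-t-\lambda)I_1+4\lambda\Big(\frac1s+\frac1u\Big)\big[(Q^2+t)I_1+(Q^2+\lambda)I_2\big].\nonumber
\end{align}

As $q^2$ and $t$ are space-like, the triangle has only the normal threshold at $\lambda=4m^2$. The sum of the two cuts is therefore $-\frac1\pi\im[K/(\lambda+i0)]$. With $T=-t$ and $\rho_i=\im I_i/\pi$, its integral is
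\begin{equation}
\langle K\rangle=\int_0^wdT\,K\big|_{\lambda=0}-\theta(s-4m^2)\int_{4m^2}^s\frac{d\lambda}{\lambda}\int_0^{w(1-\lambda/s)}dT\,K\big|_{I_i\to\rho_i}.
\label{eq:cuts}
\end{equation}
By eq.~\eqref{eq:I}, the $\rho_i$ are derivatives of the area $\Omega$ of the region $\Delta<0$:
\begin{equation}
(\rho_0,\rho_1,\rho_2)=\Big(-\frac{\partial}{\partial Q^2},\,-\frac{\partial}{\partial T},\,\frac{\partial}{\partial\lambda}\Big)\Omega .
\end{equation}
Let $\sigma=Q^2+T+\lambda$, $\kappa^2=\sigma^2-4Q^2T$ and $\beta^2=1-4m^2/\lambda$. At $x_1=\lambda y$ the region has width $(\kappa^2y^2-2\sigma y+\beta^2)^{1/2}$. Integrating up to the first zero gives
\begin{equation}
\Omega=\frac{\lambda\sigma\beta}{2\kappa^2}-\Big(\frac{\lambda Q^2T}{\kappa^3}+\frac{m^2}{\kappa}\Big)\ln\frac{\sigma+\kappa\beta}{\sigma-\kappa\beta}.
\label{eq:Omega}
\end{equation}

We now include the factor $1/(4\pi)$ of the hadronic tensor, the spin average, the phase space $dT/(8\pi w)$ and the conjugate interference. For any loop mass this yields
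\begin{equation}
c_4=\frac{8Q^2}{w^3}\langle K_4\rangle,\qquad c_I=\frac{2}{w^2}\langle K_I\rangle,\qquad c_G^{\rm real}=\frac2w\langle K_G\rangle .
\label{eq:creal}
\end{equation}
These integrals converge even for $m=0$. Equation~\eqref{eq:K} has no pole in $t$, the ratios $v/u$ and $\lambda/u$ are bounded on the integration region, and $\rho_0$ and $\rho_1$ carry a factor $\lambda$. The four-dimensional calculation is thus sufficient, and no collinear subtraction arises.

\subsection{Virtual contribution}

For massless external quarks, a loop of flavor $f$ adds $a^2C_FT_FA_f\,\mathcal G(m_f)$ to the axial coupling of the quark. The function $\mathcal G(m)$ is known exactly \cite{KK}. It is $\mathcal G_1(-Q^2,m,0)$ in eqs.~(47) and (48) of Ref.~\cite{Bernreuther}, with the limits
\begin{equation}
\mathcal G(0)=3\ln\frac{Q^2}{\mu^2}-9+2\zeta_2,\qquad
\mathcal G(m\gg Q)=3\ln\frac{m^2}{\mu^2}+\frac32 .
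\end{equation}
The dependence on $\mu$ cancels in the sum over six flavors. The correction has the Born structure, so it adds $2\mathcal G\,\delta(1-z)$ to $c_5$ and nothing to $c_4$ or $c_I$.

\subsection{Combined contributions}

By eq.~\eqref{eq:rel},
\begin{equation}
c_5=3c_4+4c_I-c_G^{\rm real}+2\,\mathcal G(m)\,\delta(1-z).
\label{eq:c5}
\end{equation}
The Wilson coefficients are $\mathcal H_i^{\rm QS}=C_FT_F\sum_fA_f\,c_i(z;m_f)$.

Now take five massless flavors and $m_t^2\gg w$, which we call the \emph{heavy-top limit}. The real top contribution is then of order $1/m_t^2$. For a massless loop $\Phi=1$, so
\begin{equation}
c_I=\frac2{w^2}\int_0^wdT\,(w-T)=1 .
\label{eq:cI}
\end{equation}
The other two integrals are evaluated in appendix~\ref{app:int}. In terms of
\begin{equation}
H=\Li_2(-z)+\ln z\,\ln(1+z),\qquad \bar H=\tfrac12\ln^2z-\zeta_2-H ,
\end{equation}
the result is
\begin{align}
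\mathcal H_4^{\rm QS}=\frac{2C_F\cA}{15}\bigg\{&\frac{8H}{z^2}+(10z+12z^3)\bar H-\Big(\frac8z-4+6z-12z^2\Big)\ln z+\frac8z-2-3z+12z^2\bigg\},
\label{eq:H4QS}\\
\mathcal H_5^{\rm QS}=\frac{2C_F\cA}{15}\bigg\{&\frac{4H}{z^2}+(20z+36z^3)\bar H-\Big(\frac4z-2+18z-36z^2-\frac{30z}{1+z}\Big)\ln z\nonumber\\
&+\frac4z+29-9z+36z^2\bigg\}+C_F\cA\Big(3\ln\frac{Q^2}{m_t^2}+2\zeta_2-\frac{21}2\Big)\delta(1-z).
\label{eq:H5QS}
\end{align}

\section{Boson-gluon fusion}
\label{sec:GF}

In the gluon channel, the forward amplitude of the triangle class consists of two triangles joined by one gluon. Color conservation forces each triangle to carry one external gluon. The crossed diagram depends on $(p-q)^2<0$ and has no discontinuity. The direct diagram contains the final states $g$ and $f\bar f$.

We set $k_2=p$, $k_1=-p_s$ and $e_2=\varepsilon$ in eq.~\eqref{eq:T}, with $\varepsilon\cdot p=\varepsilon\cdot q=0$. The term with $I_2$ drops out. Bold symbols denote flavor sums, as in $\bm I_i=\sum_fA_fI_i(m_f)$. Contracting the two vertices with the determinant rule for $E$ and averaging over $\varepsilon$ and color gives
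\begin{equation}
\hat W^{\mu\nu}=-\frac{8a^2}{\pi}\im\frac{N^\mu N^\nu-\frac18sw^2\bm I_1^2\,g_\perp^{\mu\nu}}{s+i0},\qquad
N^\mu=\frac w2\,\bm I_0\,q^\mu+s\,\bm I_1\,p^\mu ,
\label{eq:WGF}
\end{equation}
where $g_\perp^{\mu\nu}=g^{\mu\nu}-2(p^\mu q^\nu+q^\mu p^\nu)/w-4Q^2p^\mu p^\nu/w^2$.

With $x_2=(1-x_1)\xi$ one has $\Delta=m^2+x_1(1-x_1)(\xi w-s)$. The parameter integrals then give
\begin{equation}
2wI_0=\Phi+\bar zL,\qquad 2wI_1=zL-\Phi ,
\end{equation}
where
\begin{equation}
L=\beta(-Q^2)\vartheta(-Q^2)-\beta(s)\vartheta(s),\qquad
\Phi=1-\frac{m^2}{w}\big[\vartheta^2(-Q^2)-\vartheta^2(s)\big].
\end{equation}
Here $\beta(s)=\sqrt{1-4m^2/(s+i0)}$ and $\vartheta=\ln[(\beta+1)/(\beta-1)]$. Comparison of eqs.~\eqref{eq:WGF} and \eqref{eq:W} gives the coefficients of $a^2$ for arbitrary masses of all six quarks:
\begin{align}
\mathcal H_4^{\rm GF}&=\frac12\bm\Phi^2\,\delta(1-z)-\frac{z}{2\pi\bar z}\im\big[(\bm\Phi+\bar z\bm L)^2\big],\nonumber\\
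\mathcal H_5^{\rm GF}&=-\frac1{2\pi}\im\big[(z\bm L-\bm\Phi)\big((2-z)\bm L+\bm\Phi\big)\big].
\label{eq:HGF}
\end{align}
The coefficients of $D_5$ and $F_S$ follow in the same way:
\begin{equation}
\mathcal H_{D_5}^{\rm GF}=-\frac{\im[\bm\Phi(z\bm L-\bm\Phi)]}{\pi z},\qquad
\mathcal H_S^{\rm GF}=\frac12\bm\Phi^2\,\delta(1-z)-\frac{\im[\bm\Phi^2]}{2\pi z\bar z}.
\label{eq:HDGF}
\end{equation}
In the heavy-top limit $\bm\Phi=\cA$ and $\bm L=\cA[\ln(z/\bar z)+i\pi]$, so that
\begin{equation}
\mathcal H_4^{\rm GF}=\cA^2\Big[\frac12\delta(1-z)-z-z\bar z\ln\frac z{\bar z}\Big],\qquad
\mathcal H_5^{\rm GF}=\cA^2\Big[\bar z-z(2-z)\ln\frac z{\bar z}\Big].
\label{eq:HGF0}
\end{equation}
In this limit $\mathcal H_{D_5}^{\rm GF}=-\cA^2$ and $\mathcal H_S^{\rm GF}=\frac12\cA^2\delta(1-z)$.

\section{Structure functions in the ACOT scheme at NNLO}
\label{sec:ACOT}

As Ref.~\cite{Stavreva} does for $F_2$ and $F_L$, we keep the exact ACOT result at NLO and add the next order with massless active quarks. Let $F_2^{(2)}$ and $F_L^{(2)}$ be the known massless same-line terms of order $a^2$ \cite{ZvN,MV}, with $e_q^2$ replaced by $V_q^2+A_q^2$. Writing $q^+=q+\bar q$, we have
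\begin{align}
F_4&=F_4^{\rm ACOT,NLO}+\frac{F_L^{(2)}}{2x}+a^2\Big[\mathcal H_4^{\rm QS}\otimes\sum_qA_q\,q^++\mathcal H_4^{\rm GF}\otimes g\Big],\nonumber\\
F_5&=F_5^{\rm ACOT,NLO}+\frac{F_2^{(2)}}{x}+a^2\Big[\mathcal H_5^{\rm QS}\otimes\sum_qA_q\,q^++\mathcal H_5^{\rm GF}\otimes g\Big].
\label{eq:NNLO}
\end{align}
The first terms are those of Ref.~\cite{Spezzano}, evaluated with five-flavor NNLO parton distributions. The triangle terms need no ACOT subtraction, since they are finite and their coupling structure is absent at lower orders.

With eqs.~\eqref{eq:H4QS}, \eqref{eq:H5QS} and \eqref{eq:HGF0}, eq.~\eqref{eq:NNLO} is the complete NNLO result in the heavy-top limit. The omitted $\mathcal O(a^2)$ terms are suppressed by $m_{c,b}^2/Q^2$ or $Q^2/(xm_t^2)$, up to logarithms.

For massless active quarks, the same-line terms cancel in $D_4$ and $D_5$. Equations~\eqref{eq:creal} and \eqref{eq:HDGF} therefore give the whole NNLO violation of the AJ relations below the $t\bar t$ threshold, with exact dependence on $m_t$. In the heavy-top limit, eqs.~\eqref{eq:rel} and \eqref{eq:cI} reduce it to
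\begin{align}
F_5-\frac{F_2}{x}&=-\frac{a^2}{4}\int_x^1\frac{d\xi}{\xi}\Big[g-C_F\big(u^++c^+-d^+-s^+-b^+\big)\Big](\xi,Q^2),
\label{eq:AJ5}\\
F_4-\frac{F_L}{2x}&=F_5-\frac{F_2}{x}+\frac{a^2}{8}\,g(x,Q^2).
\label{eq:AJ4}
\end{align}
No mass appears on the right-hand sides. Once the top quark is heavy, nothing cancels the anomaly of the bottom current. For comparison, the leading bottom-mass term in $F_S$ is $m_b^2\,b^+/(2Q^2)$. The new term $a^2g/8$ exceeds it when $Q^2>4m_b^2\,b^+/(a^2g)$.

\section{The structure function \texorpdfstring{\boldmath$F_S$}{FS} at higher orders}
\label{sec:higher}

With $n_f=5$ massless flavors, the exact divergence of the current is $\partial_\mu J^\mu=-2iA_tm_t\,\bar t\gamma_5t$. Thus $F_S$ is the structure function of the operator to which a pseudoscalar Higgs boson couples. In the heavy-top limit this is an effective operator built from $G\tilde G$ and the divergence of the light singlet axial current \cite{CKSB}. Section~\ref{sec:GF} fixes the normalization,
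\begin{equation}
F_S=\frac{a^2}{8}\big[\tilde C_g\otimes g+\tilde C_q\otimes\Sigma\big],\qquad
\tilde C_i=\delta_{ig}\,\delta(1-z)+\mathcal O(a),\qquad \Sigma=\sum_qq^+ .
\end{equation}
We obtain $\tilde C_i$ through $\mathcal O(a^2)$ by relating it to the known scalar case.

\subsection{Published ingredients}

We use four results from the literature.

\paragraph{Scalar coefficient functions.} The DIS coefficient functions $C_{\phi,i}$ of the $\overline{\rm MS}$ operator $G^2$ are known at two loops \cite{Soar,Daleo}. In the notation of Ref.~\cite{Soar},
\begin{equation}
C_{\phi,i}=\delta_{ig}\,\delta(1-z)+\frac a2\,c_{\phi,i}^{(1)}+\frac{a^2}4\,c_{\phi,i}^{(2)}+\dots
\end{equation}

\paragraph{Form factors.} Normalize the pseudoscalar and scalar two-gluon form factors to their Born values, and include the singlet-current operator in the former. The square of their ratio is infrared finite and equals \cite{RSvN,Ahmed}
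\begin{equation}
R=1+4C_A\,a+a^2\Big[\frac{215}{12}C_A^2-\frac16C_An_f+C_Fn_f\Big(3\ln\frac{Q^2}{m_t^2}-\frac{31}4\Big)\Big].
\label{eq:R}
\end{equation}
The ratio of the form factors contains $\ln(-q^2)$ only linearly and only at $\mathcal O(a^2)$. Hence $R$ is the same for space-like and time-like $q$.

\paragraph{Tree amplitudes.} The scalar and pseudoscalar amplitudes are, up to a phase, the sum and difference of a self-dual amplitude $\mathcal M_\phi$ and an anti-self-dual amplitude $\mathcal M_{\phi^\dagger}$ \cite{DGK,BGK}. With all partons outgoing, $\mathcal M_\phi$ vanishes for fewer than two negative helicities. For exactly two it is given by the maximally helicity-violating (MHV) formula of QCD. Parity gives $\mathcal M_{\phi^\dagger}$.

For three partons the two parts never interfere, so the squared tree amplitudes of the two operators agree. Their contributions to the coefficient functions are $a\int_0^1dy\,\mathcal P$. With $y=-t/w$ and $\bar y=1-y$, the kernels for the three final states are
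\begin{equation}
\mathcal P_{gg}=\frac{C_A}{2}\,\frac{z^4+\bar z^4+y^4+\bar y^4}{z\bar z\,y\bar y},\qquad
\mathcal P_{q\bar q}=\frac{n_f}{2}\,\frac{y^2+\bar y^2}{z\bar z},\qquad
\mathcal P_{qg}=C_F\frac{\bar z^2+\bar y^2}{zy}.
\label{eq:P}
\end{equation}

\paragraph{One-loop amplitudes.} For three partons, the finite one-loop amplitudes of Ref.~\cite{BDD} give the ratio of pseudoscalar to scalar amplitudes. When each is divided by its tree value, the ratio is $1+\frac a2(4C_A+\eta)$, where
\begin{gather}
\eta(1^+2^+3^+)=0,\qquad
\eta(1^-2^+3^+)=-\frac23(C_A-n_f)\frac{s_{12}s_{13}}{s_{23}^2},\nonumber\\
\eta(1_{\bar q}^-2_q^+3^+)=2(C_A-C_F)\frac{s_{12}}{s_{23}} .
\label{eq:eta}
\end{gather}
The corresponding squared tree amplitudes have numerators $Q^8$, $s_{23}^4$ and $s_{23}^2$. These are the individual monomials in eq.~\eqref{eq:P}.

\subsection{Difference between the two operators}

Define $\Delta_i$ by
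\begin{equation}
\tilde C_i=R\,C_{\phi,i}+a^2\Delta_i+\mathcal O(a^3).
\label{eq:Delta}
\end{equation}
We divide the phase space with a small cut on 1-jettiness, using the jet direction as the axis \cite{STW,Gaunt}. Below the cut, each cross section is a squared form factor times the same beam, jet and soft functions. Linear gluon polarization does not enter, because the measurement is azimuthally symmetric. This region cancels in $\tilde C_i-R\,C_{\phi,i}$.

Above the cut we have an NLO calculation, which we regulate with cuts $|s_{ij}|>\delta$. The infrared poles and unresolved emissions multiply the squared three-parton tree amplitudes and also cancel. Two four-dimensional integrals remain.

The first is the one-loop term. The constant $4C_A$ in the amplitude ratio cancels against $R$, so each monomial in eq.~\eqref{eq:P} is weighted with its $\eta$. The three invariants are $(\bar z,-y,-\bar y)\,w$, and their sum is $-zw$. We obtain
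\begin{equation}
\mathcal P_{gg}\to\frac13C_A(C_A-n_f),\qquad
\mathcal P_{q\bar q}\to-\frac{n_f(C_A-C_F)}{z},\qquad
\mathcal P_{qg}\to2C_F(C_A-C_F)\frac{z-y}{z}.
\label{eq:RV}
\end{equation}
All three are regular in $y$.

The second is the four-parton tree term $-4\,{\rm Re}\sum\mathcal M_\phi\mathcal M_{\phi^\dagger}^*$. Only configurations with two negative and two positive helicities contribute. Complex conjugation turns the square spinor brackets of $\mathcal M_{\phi^\dagger}$ into angle brackets. The interference therefore depends only on
\begin{equation}
\hs=\langle12\rangle\langle34\rangle,\qquad \htt=\langle13\rangle\langle42\rangle,\qquad \hu=\langle14\rangle\langle23\rangle,\qquad \hs+\htt+\hu=0 .
\label{eq:stu}
\end{equation}
For example, the color-ordered configuration $1^-2^-3^+4^+$ gives
\begin{equation}
\frac{\langle12\rangle^4\langle34\rangle^4}{(\langle12\rangle\langle23\rangle\langle34\rangle\langle41\rangle)^2}=\frac{\hs^2}{\hu^2}.
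\end{equation}
The color and helicity sums are those of ordinary $2\to2$ scattering in QCD, with eq.~\eqref{eq:stu} in place of the Mandelstam variables. Write $\sum\mathcal M_\phi\mathcal M_{\phi^\dagger}^*=(g_s^4/Q^4)\,X\sum|\mathcal M_{\rm Born}|^2$. Then
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
\text{partons}&X&\text{average }\bar X\\\hline
gggg&8C_A^2\big(3-\htt\hu/\hs^2-\hs\hu/\htt^2-\hs\htt/\hu^2\big)&20C_A^2\\
\bar qqgg&2C_F(\htt/\hu+\hu/\htt)-2C_A(\htt^2+\hu^2)/\hs^2&-2C_F-\frac43C_A\\
\bar qq\bar q'q'&(\htt^2+\hu^2)/\hs^2&\frac23\\
\text{exchange term for }q'=q&-2(C_A-2C_F)\,\htt^2/(\hs\hu)&-2(C_A-2C_F)
\end{array}
\label{eq:X}
\end{equation}
The phase-space averages are derived in appendix~\ref{app:ang}.

The three-body phase space has volume $s/(256\pi^3)$, compared with $2\pi\delta(1-z)/Q^2$ for the Born term. Each row thus contributes $-\bar X\bar z/(2z)$ to $\Delta_i$, times a counting factor. For an incoming gluon, the factors for the first two rows are $\frac16$ and $n_f$. For an incoming quark, those for the last three rows are $\frac12$, $n_f$ and $\frac12$, each multiplied by $-2C_F$ from the crossing sign and the color average. Adding the $y$ integrals of eq.~\eqref{eq:RV} gives
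\begin{align}
\Delta_g&=\frac13C_A(C_A-n_f)-\frac{n_f(C_A-C_F)}{z}+\Big[n_f\Big(C_F+\frac23C_A\Big)-\frac53C_A^2\Big]\frac{1-z}{z},\label{eq:Dg}\\
\Delta_q&=C_F(C_A-C_F)\Big(2-\frac1z\Big)+C_F\Big[C_F-\frac53C_A+\frac23n_f\Big]\frac{1-z}{z}.\label{eq:Dq}
\end{align}

\subsection{Result}

For three colors and $n_f=5$, the heavy-top limit is
\begin{align}
F_4-F_5+F_1+\frac{F_2}{2x}=\frac{a^2}{8}\bigg\{&\Big[1+12a+a^2\Big(\frac{1285}{12}+20\ln\frac{Q^2}{m_t^2}\Big)\Big]\big(C_{\phi,g}\otimes g+C_{\phi,q}\otimes\Sigma\big)\nonumber\\
&-a^2\Big(\frac{11}3+\frac{20}{3z}\Big)\otimes g+a^2\Big(\frac{44}9-\frac{8}{3z}\Big)\otimes\Sigma\bigg\}+\mathcal O(a^5).
\label{eq:final}
\end{align}
By eq.~\eqref{eq:obs}, this relation eliminates $F_4$ and $F_5$ from the unpolarized neutral-current cross section through $\mathcal O(\alpha_s^4)$.

\section{Analytic checks}
\label{sec:checks}

\paragraph{Crossing.} For $z<1$ the gluon channel can also be obtained by crossing eq.~\eqref{eq:K} at $\lambda=0$. The replacement $t\to s$, with a fermion sign, gives
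\begin{equation}
\mathcal H_G^{\rm GF}=2\cA^2(Q^2-s)\,{\rm Re}\,I_1=\cA^2(2z-1)\Big(z\ln\frac z{\bar z}-1\Big).
\end{equation}
Equations~\eqref{eq:rel} and \eqref{eq:HGF0} give the same function. One derivation is linear in the triangle and the other quadratic, so this tests the sign and normalization of eq.~\eqref{eq:T}.

\paragraph{Moments.} The even moments $\int_0^1dz\,z^{N-1}\mathcal H_{4,5}^{\rm QS}$ come from massless two-loop propagator integrals and a rational matching constant. They cannot contain $\zeta_2$ \cite{CT}. Indeed, the terms with $H$ and $\bar H$ produce none. In eq.~\eqref{eq:H5QS}, the term with $\ln z/(1+z)$ produces $-2C_F\cA\,\zeta_2$ for every even $N$. This cancels the $\zeta_2$ of the published form factor. In addition, all inverse powers of $z$ cancel in eqs.~\eqref{eq:H4QS} and \eqref{eq:H5QS} as $z\to0$.

\paragraph{Higgs decay widths.} The method of section~\ref{sec:higher} also applies for time-like $q$. Equation~\eqref{eq:eta} then integrates to $-\frac19C_A(C_A-n_f)+\frac23n_f(C_A-C_F)$. The rows of eq.~\eqref{eq:X} contribute $-\bar X/6$ times $\frac1{24}$, $\frac12n_f$, $\frac12n_f^2$ and $\frac14n_f$. The total is
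\begin{equation}
\Delta_{\rm decay}=-\frac14C_A^2+n_f\Big(\frac{35}{36}C_A-\frac23C_F\Big)-\frac{n_f^2}{18}.
\end{equation}
The normalized scalar spectral function is $1+a(\frac{73}2-\frac73n_f)+\dots$. By eq.~\eqref{eq:Delta}, the coefficient of $(\alpha_s/\pi)^2$ in the pseudoscalar minus scalar difference must be
\begin{equation}
\frac{597}4+n_f\Big(\ln\frac{q^2}{m_t^2}-\frac{1325}{144}\Big)-\frac{n_f^2}{72}.
\end{equation}
This agrees with the difference of the three-loop correlator results of Refs.~\cite{CKSB,CKS}, where the scalar Wilson coefficient is left out. It tests eqs.~\eqref{eq:R}, \eqref{eq:eta} and \eqref{eq:X} together with the treatment of the cuts.

\section{Conclusions}
\label{sec:concl}

We have computed the axial-triangle contributions to the neutral-current structure functions $F_4$ and $F_5$ at $\mathcal O(\alpha_s^2)$ for arbitrary loop masses. They extend the NLO neutral-current result of Ref.~\cite{Spezzano} to NNLO at leading power in the active quark masses. For $m_b\ll Q\ll m_t$ the AJ relations are replaced by eqs.~\eqref{eq:AJ5} and \eqref{eq:AJ4}. The violation that enters the unpolarized cross section is given through $\mathcal O(\alpha_s^4)$ by eq.~\eqref{eq:final}.

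We have not computed the same-line power corrections of order $\alpha_s^2m_{c,b}^2/Q^2$, nor $F_4$ and $F_5$ separately beyond NNLO. The effect on cross sections is suppressed by the lepton mass and the $Z$ propagator, and we have made no numerical study of it. Charged currents receive no triangle contribution.

\appendix

\section{Phase-space integrals for a massless loop}
\label{app:int}

Set $Q=1$ and $m=0$. Then $w=1/z$, $s=w-1$ and $\bar u\equiv-u=w+1-\sigma$. We take $\sigma$ and $T$ as independent variables. Equation~\eqref{eq:Omega} becomes $\Omega=\lambda h$, with
\begin{equation}
f=\frac1\kappa\ln\frac{\sigma+\kappa}{\sigma-\kappa},\qquad h=\frac{\sigma-2Tf}{2\kappa^2}=-\frac T2\,\partial_Tf .
\end{equation}
It follows that
\begin{equation}
r_0\equiv\frac{\rho_0}\lambda=-(\partial_\sigma+T\partial_T)h,\qquad
r_1\equiv\frac{\rho_1}\lambda=-(\partial_\sigma+\partial_T)h,\qquad \rho_2=r_0+Tr_1 .
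\end{equation}
At $\lambda=0$ one has $f=\ln T/(T-1)$, $I_0=(1-Tf)/(2-2T)$ and $I_1=(f-1)/(2-2T)$. Equations~\eqref{eq:K} and \eqref{eq:cuts} now read
\begin{align}
\langle K_4\rangle={}&-\int_0^wdT\,(w-T)\big[(w-2)I_0+1\big]\nonumber\\
&+\iint d\sigma\,dT\Big\{\frac{w-T}{\bar u}\big[(w^2+2T)r_0+2wTr_1\big]-wTr_0\Big\},\\
\langle K_G\rangle={}&4\,(J_1-J_2/s+J_3).
\end{align}
With $Z=\lambda(1-T)r_1+(1+\lambda)\rho_2$, the three integrals are
\begin{equation}
J_1=-\int_0^wdT\,(1+T)I_1+\iint(\sigma-2\lambda)r_1,\qquad J_2=\iint Z,\qquad J_3=\iint\frac Z{\bar u}.
\end{equation}

The $T$ integration at fixed $\sigma$ is elementary. Let $\chi=\frac12[\sigma f+\ln(T/\sigma^2)]$ and $h_n=\int_0^TdT\,T^nh$. Differentiation verifies
\begin{gather}
h_0=\tfrac12(Tf-\sigma\chi),\qquad h_1=\tfrac16\big[(\sigma^2+T)Tf-\sigma^3\chi-\sigma T\big],\nonumber\\
h_2=\tfrac1{20}\big[(\sigma^4+\sigma^2T+2T^2)Tf-\sigma^5\chi-\sigma^3T-\tfrac32\sigma T^2\big],\\
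\int_0^T\!dT\,\partial_\sigma h=\frac14-\frac{\sigma h+\chi}2,\qquad
\int_0^T\!dT\,T^n\partial_\sigma h=-\frac{T^n}{4n}-\frac\sigma2T^nh+\frac{n+1}2\sigma h_{n-1}\quad(n\ge1).\nonumber
\end{gather}
Terms with $\partial_Th$ are integrated by parts.

The region has three edges: (I) $\lambda=0$; (II) $T=0$; and (III) $\sigma=w+b$, $T=wb$ with $0<b<1$. On edge III, $f=\ln(w/b)/(w-b)$ and $\bar u=1-b$. We assign to edge II the terms of the primitive that depend only on $\sigma$, and we add the two-particle cut to edge I. Each integral then has the form
\begin{equation}
\int_0^wdT\,e_{\rm I}+\int_1^wd\sigma\,e_{\rm II}-\int_0^1db\,e_{\rm III}.
\end{equation}
Poles at $\bar u=0$ cancel between edges I and III when both are cut off at the same $\bar u$. Below, $\ell=\ln w$ and $\nu=\sigma-1$.

For $\langle K_4\rangle$ the integrands are
\begin{align}
e_{\rm I}&=\frac{U(T)\ln T+T\,p(1+T,T)}{w-T}-\frac{w^2-(2+3w)T}4,\qquad
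e_{\rm II}=-\frac{\alpha(\sigma)\ln\sigma+w^3/4}{\bar u},\nonumber\\
e_{\rm III}&=\frac{\alpha(\sigma)\,\ell+wb\,p(\sigma,wb)+b^2B(b)f}{1-b}+\frac{w^2\sigma}4,
\end{align}
with the polynomials
\begin{align}
\alpha&=\tfrac3{10}\sigma^5-(\tfrac12+\tfrac56w)\sigma^4+(\tfrac56w+\tfrac23w^2)\sigma^3+\tfrac12w\sigma^2-(w^2+\tfrac12w^3)\sigma+\tfrac12w^3,\nonumber\\
p&=\tfrac3{10}\sigma^3-(\tfrac12+\tfrac56w)\sigma^2+(\tfrac7{12}w+\tfrac23w^2)\sigma+\tfrac14w+\big(\tfrac9{20}\sigma-\tfrac14w-\tfrac14\big)T,\nonumber\\
U&=(w^2-\tfrac12w^3)T+2wsT^2+(\tfrac23w^2-\tfrac52w+1)T^3+(1-\tfrac56w)T^4+\tfrac3{10}T^5,\nonumber\\
B&=\tfrac12w^2s+(\tfrac12w+\tfrac23w^2-\tfrac13w^3)b-\tfrac13w(w+2)b^2+(\tfrac{11}{30}w-\tfrac12)b^3+\tfrac3{10}b^4 .
\end{align}
For $J_1$, with $\alpha_1=\nu^2+\frac12\nu+\frac12$, they are
\begin{align}
e_{\rm I}&=\alpha_1\ln T+\frac{3T+1}4,\qquad e_{\rm II}=-\alpha_1\ln\sigma+\frac{(1-\nu)^2}{4\sigma},\nonumber\\
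e_{\rm III}&=\alpha_1(\ell+bf)-w\nu bf+\tfrac12wb+\tfrac12(\nu-1)(1-\nu+2wb)h .
\end{align}
For $J_2$, with $\alpha_2=\frac13\nu^3-\frac16$, they are
\begin{align}
e_{\rm I}&=\frac{T^3\ln T}{3}+\frac{T(T-2)}{12},\qquad e_{\rm II}=-\alpha_2\ln\sigma+\frac{\nu^2}4+\frac\nu{2\sigma},\nonumber\\
e_{\rm III}&=\alpha_2(\ell+bf)+\tfrac16wbf(wb+1-\nu-2\nu^2)+\tfrac1{12}wb(\nu-2)-s(1-b)\big(\tfrac12\nu\sigma+1-wb\big)h .
\end{align}
Those for $J_3$ are the last three divided by $\bar u$.

The function $h$ is removed on edge III by
\begin{equation}
\int_0^1db\,b^nh=\frac{1-\ell/s+n\ell}{2s}-\frac{n(n+1)}2\int_0^1db\,b^nf .
\end{equation}
After polynomial division, the only non-elementary integrals are $\int_0^1db\,\ln b/(1-b)=-\zeta_2$ and
\begin{equation}
\int_1^wd\sigma\,\frac{\ln\sigma}{\bar u}=\zeta_2+2\bar H,\qquad
\mathcal E\equiv\int_0^1db\,bf=w\big[\zeta_2-\Li_2(1-z)\big]-\ell-1 .
\end{equation}
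The results are
\begin{align}
\langle K_4\rangle={}&\tfrac4{15}w^5H+\big(\tfrac13w^2+\tfrac25\big)\bar H+\tfrac1{15}(4w^4-2w^3+3w^2-6w)\,\ell\nonumber\\
&+\tfrac1{30}(8w^4-2w^3-3w^2+12w),\nonumber\\
J_1={}&\big(2w^2-\tfrac52w+1\big)\mathcal E-s\ell-w,\nonumber\\
J_2={}&s(2w^2-2w+1)\,\mathcal E-\big(w^2-\tfrac32w+1\big)\ell-\tfrac12s^2,\nonumber\\
J_3={}&\frac w2\,\mathcal E+\frac{2w^3H+\bar H}3+\Big[\frac{2w^2-w}3+\frac{s}{2(w+1)}-\frac1{2s}\Big]\ell+\frac23w^2-\frac w6+\frac12 .
\end{align}
The function $\mathcal E$ cancels in $\langle K_G\rangle$, which leaves
\begin{equation}
c_G^{\rm real}=\frac83\Big\{\frac{2H}{z^2}+z\bar H-\Big(\frac2z-1+\frac{3z}{1+z}\Big)\ln z+\frac2z-2\Big\}.
\end{equation}
Together with $c_4=8z^3\langle K_4\rangle$, $c_I=1$ and eq.~\eqref{eq:c5}, this gives eqs.~\eqref{eq:H4QS} and \eqref{eq:H5QS}.

\section{Angular averages}
\label{app:ang}

\begin{lemma}
Let partons 3 and 4 be outgoing. Average over their direction in their common rest frame, at fixed $p_1$, $p_2$ and $p_3+p_4$. Then $\htt/\hs$ and $\hu/\hs$ average to $-\frac12$, and $\htt\hu/\hs^2$ averages to $\frac16$.
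\end{lemma}

\begin{proof}
The matrix $M=(|3\rangle\langle4|+|4\rangle\langle3|)/\langle34\rangle$ has eigenvectors $|3\rangle$ and $|4\rangle$, with eigenvalues $-1$ and $+1$. In the rest frame of the pair it therefore equals $\pm\bm n\cdot\bm\sigma$, where $\bm n$ is the direction of parton 3. Hence
\begin{equation}
\frac{\htt-\hu}{\hs}=\frac{\langle1|M|2\rangle}{\langle12\rangle}=\bm n\cdot\bm e,\qquad
\bm e=\pm\frac{\langle1|\bm\sigma|2\rangle}{\langle12\rangle}.
\end{equation}
The complex vector $\bm e$ does not depend on $\bm n$, and the Fierz identity gives $\bm e\cdot\bm e=1$. Thus $\bm n\cdot\bm e$ averages to zero and its square averages to $\frac13$. Since $\htt+\hu=-\hs$, we have $\htt/\hs=-\frac12(1-\bm n\cdot\bm e)$ and $\hu/\hs=-\frac12(1+\bm n\cdot\bm e)$. The claims follow.
\end{proof}

In DIS only one parton is incoming, so each of $\hs$, $\htt$ and $\hu$ contains the bracket of an outgoing pair. The lemma therefore applies to all three denominators. With $(\htt^2+\hu^2)/\hs^2=1-2\htt\hu/\hs^2$ and $\htt^2/(\hs\hu)=2+\hs/\hu+\hu/\hs$, it gives the last column of eq.~\eqref{eq:X}.

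It remains to show that the cuts of section~\ref{sec:higher} do not change these averages. The ratios depend only on the directions of the partons, so they have no soft singularities. Simple poles such as $\htt/\hs$ are absolutely integrable. The integral of $|\htt\hu/\hs^2|$ diverges logarithmically, and only in the collinear limits $1\parallel2$ and $3\parallel4$. The cuts on $s_{12}$ and $s_{34}$ are invariant under the rotation used in the lemma. When both pairs are collinear, the 1-jettiness cut is also invariant up to power corrections, since it then involves only the two virtualities. The remaining parts of the cuts change the integral by a positive power of the cut parameters times logarithms. They vanish when $\delta$, and then the 1-jettiness cut, is taken to zero.

\end{document}
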